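\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Unknown I.I.D.\ Prophets: The Optimal Bound for Every Sample Size,\\ Optimal Streaming Algorithms, and the Limits of Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler sees $n$ i.i.d.\ draws from an unknown distribution one at a time and must select one of them, aided by $\beta n$ additional samples. Let $\alpha(\beta)$ be the largest fraction of the expected maximum that the gambler can guarantee as $n\to\infty$. Its value was known for $\beta\le 1/(e-1)$.
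We first determine $\alpha(\beta)$ for every $\beta$, as the limit of explicit finite linear programs with an explicit error bound. Both $\alpha(\beta)$ and a stopping rule that comes within $\eps$ of it can be computed in time $2^{\mathrm{poly}((1+\beta)/\eps)}$.
We then prove that comparison-based rules are optimal if and only if $\beta\le 1/(e-1)$. Beyond this point our rules are thus strictly better than the best previous ones, which only use comparisons.
Our rules make a single pass over the data and store a constant number of observations. This answers a question of Correa, D\"utting, Fischer, Schewior, and Ziliotto (ITCS, 2021): streaming costs nothing, for any number of samples.
We finally show that a known prior over finitely many candidate distributions does not improve on $\alpha(\beta)$, and that the optimal guarantee for the prophet secretary problem with any fixed number of samples can be computed in the same way.
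\end{abstract}

\section{Introduction}

Prophet inequalities measure the cost of deciding online. A gambler observes random variables $X_1,\dots,X_n$ in turn and may keep one of them, but only at the moment it appears. The benchmark is $\E[\max_i X_i]$, the reward of a prophet who sees the whole sequence in advance. Much of the interest in the problem comes from its connection to selling an item at posted prices~\citep{HKS07}. For independent variables with known distributions the best guarantee is $1/2$~\citep{KS77}, and for identical distributions it is about $0.745$~\citep{HK82,K86,CFHOV17}.

A seller, however, has data rather than a distribution. Correa, D\"utting, Fischer, and Schewior~\citep{CDFS19} therefore asked what can be guaranteed when the variables are i.i.d.\ from an unknown distribution and the gambler holds $\beta n$ samples. Call the answer $\alpha(\beta)$. They proved that $\alpha(0)=1/e$, and gave upper bounds of $(1+\beta)/e$ for $\beta\le 1/(e-1)$ and $\beta\ln(1+1/\beta)$ otherwise. Correa, D\"utting, Fischer, Schewior, and Ziliotto~\citep{CDFSZ21} matched the first of these, and Rubinstein, Wang, and Weinberg~\citep{RWW20} showed that $\alpha(\beta)$ tends to the known-distribution constant as $\beta\to\infty$. In between, the problem has remained open. For $\beta=1$ the upper bound is $\ln 2\approx0.693$, while the lower bound has moved from $1-1/e$~\citep{CDFS19,KNR20} to $0.635$~\citep{CCES20}, $0.648$~\citep{CDFSZ21}, and $0.671$~\citep{CCES24}.

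All of these algorithms only compare observations. The last one is optimal among such algorithms in a closely related random-order model. It has not been clear whether anything is gained by looking at the numbers themselves, or how one would optimize over rules that do.

\subsection{Our Contribution}

We give a stopping rule and an impossibility result that match, to any desired accuracy and for every $\beta$. The same constant turns out to govern streaming algorithms and gamblers with a prior.

\paragraph{Unknown Distribution.}
For each $\ell\in\N$ we write down a finite linear program whose value is within $6/\ell$ of $\alpha(\beta)$. Its solution is a stopping rule that is within $12/\ell$ of optimal for all $n\ge\ell^4$ (Theorem~\ref{thm:main}).

The horizon and the support of the distribution can be bounded by simulation arguments. The main obstacle is the range of the values, which is unbounded in the known hard instances. Ramsey's theorem has been used to show that on well-separated values a rule learns nothing beyond their order~\citep{CDFS19,CDFSZ21}. This cannot be the whole story, because values of similar size also matter and their ratios are informative. We group values into blocks of similar magnitude and prove that an almost optimal rule needs just two things: the order of the blocks, and the approximate position of each value in its block. This leaves finitely many possible histories.

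The result is a characterization and not a closed formula. The programs are very large, and we have not used them to obtain new digits of $\alpha(1)$.

\paragraph{Comparison-Based Rules.}
We prove that for every $\beta>1/(e-1)$ the best comparison-based guarantee is strictly below $\alpha(\beta)$ (Theorem~\ref{thm:cmp}). So our rules strictly improve on the algorithms mentioned above whenever the optimum was not already known. The proof is an exchange argument. A comparison-based rule must sometimes accept a value early and reject a slightly smaller one later, which is wasteful when the two are almost equal. Independent draws are almost equal sufficiently often unless the distribution is degenerate in one of two ways, and both of these can be exploited separately.

\paragraph{Streaming Prophet Inequalities.}
The authors of~\citep{CDFSZ21} gave streaming versions of their algorithms. They asked whether streaming algorithms are weaker than unrestricted ones, and noted that lower bounds for quantile estimation point in that direction. We show that they are not weaker, for any $\beta$ (Theorem~\ref{thm:stream}).

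\paragraph{Unknown Distribution with Prior.}
It was also shown in~\citep{CDFSZ21} that without samples, a known prior over finitely many distributions does not help to beat $1/e$. We extend this to all $\beta$, with a number of candidate distributions that does not depend on $n$ (Theorem~\ref{thm:prior}).

\paragraph{Non-Identical Distributions.}
In the prophet secretary problem~\citep{EHLM15}, independent values from different distributions arrive in random order. We show that the optimal guarantee with $k$ samples per distribution can be computed to any accuracy, for every $k\ge1$ (Theorem~\ref{thm:ps}). This includes the single-sample problem studied in~\citep{CCES20}.

\subsection{Further Related Work}

\paragraph{Computing Optimal Guarantees.}
Schemes that approximate an optimal competitive ratio were introduced for scheduling by G\"unther, Maurer, Megow, and Wiese~\citep{GMMW13}. Linear programs for comparison-based secretary algorithms go back to Buchbinder, Jain, and Singh~\citep{BJS14}. Their continuous limits, of which Lemma~\ref{lem:rank} is a variant, appear in~\citep{CCJ15,CCES24}. Cristi and Ziliotto~\citep{CZ24} showed that sufficiently many samples come close to the known-distribution guarantee for prophet secretary, whereas we fix the number of samples. AmaniHamedani et al.~\citep{AAIKS26} approximate the optimal rule for a given prior, and for $\beta=0$ they bound the guarantee in terms of the number of candidate distributions.

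\paragraph{Values and Comparisons.}
The use of Ramsey's theorem to make algorithms order-invariant is due to Moran, Snir, and Manber~\citep{MSM85}. Gravin, Sun, and Tang~\citep{GST23} studied it for online problems whose objective depends only on order, and Balkanski et al.~\citep{BCFT26} reduce to almost ordinal algorithms on a family of knapsack instances. Chan, Chen, and Jiang~\citep{CCJ15} showed that values help in the secretary problem with two choices. We also borrow two standard devices: randomly shifted grids~\citep{HM85}, and filtering a stream against a small initial sample~\citep{KMVV13}.

\section{Preliminaries}

We write $[i]=\{1,\dots,i\}$. Distributions are on $[0,\infty)$ and have finite mean.

\paragraph{Sequences of Random Variables.}
The gambler observes $k$ \emph{samples} and then $n$ \emph{values}, all drawn independently from $F$. We call both \emph{observations}, and only values can be selected. Ties are broken by independent uniform tags. Let $\mu_j$ be the expected maximum of $j$ draws, with $\mu_0=0$. Then $\mu_j$ is non-decreasing. A random $i$-subset of $j$ draws contains their maximum with probability $i/j$, so $\mu_j/j$ is non-increasing. Hence
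\begin{equation}\label{eq:mu}
\min\{1,j/m\}\,\mu_m\le\mu_j\le\max\{1,j/m\}\,\mu_m .
\end{equation}

\paragraph{Stopping Rules.}
We describe a randomized rule by the probability $y(h)$ that it stops exactly at the last entry of a history $h$, given that $h$ occurs. A function $y\ge0$ describes a rule if and only if it sums to at most $1$ over the prefixes of each complete history. The expected reward is linear in $y$.

\paragraph{Prophet Inequalities.}
A rule has \emph{guarantee} $a$ if its expected reward is at least $a\mu_n$ for every $F$. Let $\alpha_n(\beta)$ be the supremum of the guarantees of rules with $n$ values and $\lfloor\beta n\rfloor$ samples. We call these rules \emph{for horizon $n$}. Guarantees in the other models below are defined in the same way, relative to the expected maximum that can be selected.

\paragraph{Streaming Algorithms.}
A streaming algorithm reads the samples and then the values, once and in order. Following~\citep{CDFSZ21}, we treat each observation as a unit of storage, and we count the additional bits separately.

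\section{I.I.D.\ Random Variables from an Unknown Distribution}\label{sec:main}

For $\beta\ge0$ and $\ell\in\N$, set
\begin{equation}\label{eq:par}
m=\ell^3,\qquad k=\lfloor\beta m\rfloor,\qquad N=k+m,\qquad D=\ell N^2 .
\end{equation}
Let $\Lambda_\ell(\beta)$ be the value of the linear program~\eqref{eq:lp} below for $N$ independent uniform draws from an urn of size $D$, of which the first $k$ are samples.

\begin{theorem}\label{thm:main}
For every $\beta\ge0$ the limit $\alpha(\beta)=\lim_{n\to\infty}\alpha_n(\beta)$ exists, and for every $\ell\in\N$,
\[
\Lambda_\ell(\beta)-\frac5\ell\le\alpha(\beta)\le\Lambda_\ell(\beta)+\frac6\ell .
\]
The program can be constructed and solved in time $2^{\mathrm{poly}((1+\beta)\ell)}$. For every $n\ge\ell^4$, its solution yields a rule with guarantee $\alpha(\beta)-12/\ell$.
\end{theorem}

In Section~\ref{sec:horizon} we show that it suffices to consider a short horizon. In Section~\ref{sec:urn} we solve a general class of short games with unbounded values. Section~\ref{sec:proofmain} combines the two.

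\subsection{Reduction to a Short Horizon}\label{sec:horizon}

Let $\delta_m=\sqrt{(\ln m)/m}$ and $\eta_m=\delta_m+4/\sqrt m$. Our first lemma removes randomness in the number of observations.

\begin{lemma}\label{lem:random}
Let $A$ and $B$ be independent, each binomial or Poisson, with $\E B=(1-\delta_m)m$ and $\E A\le\beta\,\E B$. Consider a gambler who observes $A$ samples and $B$ values, and whose randomness, including $(A,B)$, is independent of the draws. There is a rule for horizon $m$ such that for all $F$ and $a\in[0,1]$, if the gambler earns at least $a\,\E\mu_B$ on $F$, then the rule earns at least $(a-\eta_m)\mu_m$ on $F$.
\end{lemma}
\begin{proof}
The rule draws $(A,B)$. If $B\le m$ and $A+B\le(1+\beta)m$, it runs the gambler on its last $A+B$ observations. Otherwise it gives up.

By Bernstein's inequality, each of the two conditions fails with probability at most $\exp(-\delta_m^2m/2)=m^{-1/2}$. Moreover, $\E(B-m)^+\le\sqrt{\mathrm{Var}\,B}\le\sqrt m$. Given $(A,B)$ the gambler earns at most $\mu_B$, so by~\eqref{eq:mu} giving up costs at most
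\[
\mu_m\bigl(2m^{-1/2}+\E(B-m)^+/m\bigr)\le3m^{-1/2}\mu_m .
\]
Again by~\eqref{eq:mu}, $\E\mu_B\ge\mu_m\E[\min\{B,m\}]/m\ge(1-\delta_m-m^{-1/2})\mu_m$. The claim follows.
\end{proof}

For $n\ge m$, let $F^{[n]}$ be the \emph{padded} distribution that draws from $F$ with probability $(1-\delta_m)m/n$ and is $0$ otherwise. A rule for horizon $n$ that is run on $F^{[n]}$ is a gambler as in Lemma~\ref{lem:random}, and its benchmark is $\E\mu_B$. Therefore
\begin{equation}\label{eq:down}
\alpha_n(\beta)\le\alpha_m(\beta)+\eta_m\qquad\text{for all }n\ge m .
\end{equation}
The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:blocks}
Let $n\ge m$. A rule for horizon $m$ with guarantee $a\in[0,1]$ yields a rule for horizon $n$ with guarantee $a-2/\sqrt m-m/n$.
\end{lemma}
\begin{proof}
Let $\delta=m^{-1/2}$, $c=\lfloor\delta n\rfloor$, and $b=\lfloor(1-\delta)n/m\rfloor$. If $b=0$ the claim is vacuous. Otherwise let $T$ be the largest of the first $c$ observations, and cut the last $(\lfloor\beta m\rfloor+m)b$ observations into consecutive \emph{segments} of length $b$. We have $c+mb\le n$ and $\lfloor\beta m\rfloor b\le\lfloor\beta n\rfloor$. So the segments avoid the first $c$ observations, and the last $m$ segments consist of values.

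Let $Y_i$ be the first observation in segment $i$ that exceeds $T$, and let $Y_i=0$ if there is none. We pass each $Y_i$ to the given rule as soon as it is known. If the rule stops at an observation, we select that observation. Conditioned on $T$ and its tag, the $Y_i$ are i.i.d. We thus earn at least $a\,\E Y^*$, where $Y^*$ is the largest $Y_i$ from the last $m$ segments.

Let $X^*$ be the maximum of the first $c$ and the last $mb$ observations. Its size is independent of the relative order of these observations. It lies in a segment with probability $mb/(c+mb)$, and in that case each other member of its segment exceeds $T$ with probability $1/(c+1)$. If none does, then $Y^*=X^*$. Using $b/(c+1)\le\delta$ and~\eqref{eq:mu},
\[
\E Y^*\ge\mu_{c+mb}\cdot\frac{mb}{c+mb}\,(1-\delta)\ge\mu_n\cdot\frac{mb}{n}\,(1-\delta)\ge\Bigl(1-2\delta-\frac mn\Bigr)\mu_n .\qedhere
\]
\end{proof}

By~\eqref{eq:down} and Lemma~\ref{lem:blocks}, all limit points of $\alpha_n(\beta)$ lie in an interval whose length vanishes as $m\to\infty$. So $\alpha(\beta)$ exists, and
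\begin{equation}\label{eq:horizon}
\alpha_m(\beta)-2/\sqrt m\le\alpha(\beta)\le\alpha_m(\beta)+\eta_m .
\end{equation}

\subsection{Formulation as a Linear Program}\label{sec:urn}

An \emph{urn game} is given by integers $D$ and $k<N$ and a random \emph{schedule} $(j_1,z_1),\dots,(j_N,z_N)$ with known distribution. Here $j_i\in[D]$ is a position, and $z_i$ is a label from a finite set. Labels will only be needed in Section~\ref{sec:ps}. An adversary chooses an \emph{urn} $x\in[0,\infty)^D$. In step $i$ the gambler sees $(x_{j_i},z_i)$, and may stop if $i>k$. The benchmark is $\OPT(x)=\E[\max_{i>k}x_{j_i}]$. We require that each position occurs among $j_{k+1},\dots,j_N$ with probability at least $1/D$, so that
\begin{equation}\label{eq:opt}
\OPT(x)\ge\max_jx_j/D .
\end{equation}

Fix $\ell\in\N$, and let $q=1+1/\ell$ and $G=\ell(\ell+1)D$. A \emph{code} is a pair $(b,g)$ of a \emph{block} $b$ from a totally ordered set and an \emph{offset} $g\in\{0,\dots,G-1\}$. The \emph{pattern} of a sequence of labeled codes is obtained by replacing each block with its rank among the distinct blocks in the sequence. There are finitely many patterns of each length. For a pattern $h$, let $h|_i$ be the pattern of its first $i$ entries.

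A \emph{coded urn} $u$ assigns to each position $j$ a code $(b_j,g_j)$ with $b_j\in[D]$. Let $w_u(j)=q^{g_j}$ if $b_j$ is the highest block in $u$, and $w_u(j)=0$ otherwise. Let $H_u$ be the random pattern of length $N$ that the schedule produces from $u$. The program has a variable $y(h)\ge0$ for each pattern $h$ of length between $k+1$ and $N$:
\begin{equation}\tag{LP}\label{eq:lp}
\begin{aligned}
\text{maximize}\quad&\Lambda\\
\text{subject to}\quad&\sum_{i>k}y(h|_i)\le1&&\text{for all patterns $h$ of length $N$,}\\
&\E\Bigl[\sum_{i>k}y(H_u|_i)\,w_u(j_i)\Bigr]\ge\Lambda\cdot\E\Bigl[\max_{i>k}w_u(j_i)\Bigr]&&\text{for all coded urns $u$.}
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:urn}
Let $\Lambda\in[0,1]$ be the value of~\eqref{eq:lp} for an urn game.
\begin{enumerate}
\item[(i)] An optimal solution yields a rule with guarantee $\Lambda-2/\ell$ on all urns.
\item[(ii)] For every $\eps>0$ there is a finite set of non-zero urns such that every rule earns at most $(\Lambda+\eps)\OPT(x)$ on some urn $x$ in this set.
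\end{enumerate}
\end{proposition}
\begin{proof}
(i) The rule draws $\sigma\in\{0,\dots,G-1\}$ uniformly. It gives a number $x_j>0$ the code $(b_j,g_j)$ defined by $e_j+\sigma=b_jG+g_j$, where $e_j=\lfloor\log_qx_j\rfloor$. It gives the number $0$ the code $(-\infty,0)$. It then stops with the probabilities that $y$ assigns to the observed patterns. By the first group of constraints this is a valid rule.

Fix $x\neq0$ and $\sigma$. Replacing blocks by their ranks gives a coded urn $u$ with the same patterns. Let $b^*$ be the highest block before this replacement, and let $\kappa=q^{b^*G-\sigma}$. For $j$ in block $b^*$ we have $\kappa w_u(j)=q^{e_j}\in(x_j/q,x_j]$. Let $J$ be a position among $j_{k+1},\dots,j_N$ with the largest entry. By the constraint for $u$, the rule earns at least
\[
\kappa\Lambda\,\E\Bigl[\max_{i>k}w_u(j_i)\Bigr]\ge\frac\Lambda q\,\E\bigl[x_J\cdot\mathbf 1\{b_J=b^*\}\bigr].
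\]
We now average over $\sigma$. Let $x^*=\max_jx_j$. Suppose that $x_J>0$, and let $d=\max_je_j-e_J$. Then $x_J\le q^{1-d}x^*$, and $b_J\ne b^*$ with probability at most $d/G$. Since $q^d\ge d(q-1)$, we have $dq^{1-d}\le q/(q-1)=\ell+1$. So the indicator lowers the expectation by at most $(\ell+1)x^*/G$, which is at most $\OPT(x)/\ell$ by~\eqref{eq:opt}. The guarantee is at least $\Lambda(1-1/\ell)/q\ge\Lambda-2/\ell$.

(ii) Let $Q\ge(N+1)Dq^G/\eps$ be an integer. For blocks $b\in[M]$, where $M$ will be chosen shortly, decode $(b,g)$ as the number $Q^bq^g$. Our finite set consists of all urns with such entries.

Take any rule, and round its stopping probabilities down to multiples of $1/Q$. A set of $r\le N$ blocks turns each pattern with exactly $r$ distinct blocks into a history, by substituting the blocks in increasing order and decoding. Color the set with the list of rounded stopping probabilities at all these histories. The number of colors is bounded independently of the rule and of $M$.

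The finite Ramsey theorem~\citep{R30} states that if the $r$-subsets of a sufficiently large set are colored with a given number of colors, then there is a subset of any prescribed size whose $r$-subsets all have the same color. Apply it in turn for $r=1,\dots,N$. For large enough $M$, not depending on the rule, we obtain a set $V\subseteq[M]$ of $\max\{D,N\}$ blocks on which the rounded stopping probability is a function $y$ of the pattern alone.

Every pattern can be realized in $V$, so $y$ satisfies the first group of constraints. Because $\Lambda$ is optimal and there are finitely many coded urns, there is a coded urn $u$ with
\[
\E\Bigl[\sum_{i>k}y(H_u|_i)\,w_u(j_i)\Bigr]\le\Lambda\,\E\Bigl[\max_{i>k}w_u(j_i)\Bigr].
\]
Map the blocks of $u$ into $V$ in increasing order and decode them to obtain an urn $x$, with highest block $b^*$. Then $w_u(j)\le Q^{-b^*}x_j\le w_u(j)+q^G/Q$ for all $j$. Rounding has changed each stopping probability by at most $1/Q$. The reward of the rule on $x$ is therefore at most
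\[
\Lambda\,\OPT(x)+Q^{b^*}(N+1)q^G/Q .
\]
By~\eqref{eq:opt} we have $\OPT(x)\ge Q^{b^*}/D$, so this is at most $(\Lambda+\eps)\OPT(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Take the parameters~\eqref{eq:par}, let $j_1,\dots,j_N$ be independent and uniform on $[D]$, and write $\Lambda=\Lambda_\ell(\beta)$. We claim that
\begin{equation}\label{eq:short}
\Lambda-3/\ell\le\alpha_m(\beta)\le\Lambda .
\end{equation}
The observations in this game are i.i.d.\ from the uniform distribution on the urn. So the upper bound follows from Proposition~\ref{prop:urn}(ii).

For the lower bound, take the rule from Proposition~\ref{prop:urn}(i). We may assume that its guarantee $a=\Lambda-2/\ell$ is positive. Let $\rho$ be its reward on i.i.d.\ draws from $F$. Fill the urn with $D$ independent draws from $F$. The schedule repeats a position with probability $\pi\le N^2/(2D)=1/(2\ell)$. Given a schedule without repetition, the observations are i.i.d.\ from $F$. Given any schedule, the expected largest value is at most $\mu_m$. Averaging the guarantee over the urn thus gives
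\[
a(1-\pi)\mu_m\le(1-\pi)\rho+\pi\mu_m .
\]
Hence $\rho\ge(a-1/\ell)\mu_m$, which proves~\eqref{eq:short}.

For $m=\ell^3$ we have $2/\sqrt m\le2/\ell$ and $\eta_m\le6/\ell$, so~\eqref{eq:horizon} and~\eqref{eq:short} give the bounds on $\alpha(\beta)$. For $n\ge\ell^4$, Lemma~\ref{lem:blocks} turns the rule into one with guarantee $\Lambda-6/\ell\ge\alpha(\beta)-12/\ell$.

The program has at most $N(NG)^N+1$ variables and $(NG)^N+(DG)^D$ constraints. Each coefficient is an average over $D^N$ schedules and a rational number of length $\mathrm{poly}(G)$. Since $N\le D\le G=\mathrm{poly}((1+\beta)\ell)$, the bound on the running time follows.\qed

\section{Comparison-Based Rules}\label{sec:cmp}

A rule is \emph{comparison-based} if its decisions depend only on the relative order of the observations and on its own randomness. Let $\alpha^{\cmp}(\beta)$ be the limit superior, as $n\to\infty$, of the best guarantee of such a rule for horizon $n$.

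\begin{theorem}\label{thm:cmp}
We have $\alpha^{\cmp}(\beta)=\alpha(\beta)$ for $\beta\le1/(e-1)$, and $\alpha^{\cmp}(\beta)<\alpha(\beta)$ for all $\beta>1/(e-1)$.
\end{theorem}

For $\beta\le1/(e-1)$, a comparison-based rule of~\citep{CDFSZ21} attains the upper bound $(1+\beta)/e$ of~\citep{CDFS19}. We assume from now on that $\beta>1/(e-1)$, and write $L=1+\beta$. We pass to continuous time in Section~\ref{sec:poisson}, and then improve on an arbitrary comparison-based rule in Sections~\ref{sec:records} and~\ref{sec:exchange}.

\subsection{A Continuous-Time Model}\label{sec:poisson}

In the \emph{Poisson model}, points $(s,u)$ form a Poisson process of unit intensity on $[0,L]\times(0,\infty)$. The point $(s,u)$ arrives at time $s$, is \emph{better} than all points with larger $u$, and has value $v(u)$. The adversary chooses the function $v$, which is non-negative and non-increasing. The gambler observes arrival times, values, and which of any two points is better, and may select a point that arrives after time $\beta$. The benchmark is $\int_0^\infty v(u)e^{-u}\dd u$, which we assume to be positive and finite.

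\begin{lemma}\label{lem:transfer}
If some rule has guarantee $a$ in the Poisson model, then $\alpha(\beta)\ge a$.
\end{lemma}
\begin{proof}
Given $F$ and $m$, let $r=(1-\delta_m)m$. Set $v(u)=F^{-1}(1-u/r)$ for $u<r$, and $v(u)=0$ otherwise. The points with $u<r$ amount to $A\sim\Poi(\beta r)$ samples and $B\sim\Poi(r)$ values from $F$, ordered by size with random tie-breaking. The gambler can generate their arrival times, and all other points, without knowing $F$. The benchmark is $\E\mu_B$. By Lemma~\ref{lem:random}, $\alpha_m(\beta)\ge a-\eta_m$ for all $m$.
\end{proof}

The \emph{rank} of a point is one plus the number of better points that arrived before it. A \emph{record} is a point of rank $1$. We use two standard facts (see~\citep{GS76}).
\begin{itemize}
\item[(P1)] For $j\in\N$, the arrival times of the points of rank $j$ form independent Poisson processes of intensity $\mathrm{d}s/s$.
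\item[(P2)] Condition on the arrival of a point of rank $j$ at time $s$, and on the times and ranks of earlier arrivals. The $u$-coordinates seen so far, including the current one, then form a Poisson process of rate $s$.
\end{itemize}

A \emph{rank rule} accepts a point of rank $j$ at time $s>\beta$ with some probability $p_j(s)$. Let $S(s)$ be the probability that it has not stopped by time $s$, and let $y_j=Sp_j$. By (P1),
\begin{equation}\label{eq:feas}
0\le y_j(s)\le S(s)=1-\int_\beta^s\sum_iy_i(t)\,\frac{\mathrm{d}t}{t},
\end{equation}
and every solution of~\eqref{eq:feas} comes from the rank rule with $p_j=y_j/S$, where $0/0=0$. By (P2), the reward of the rule when $v$ is the indicator of $(0,\lambda)$ equals
\[
f(\lambda)=\int_\beta^L\sum_jy_j(s)\Pr[\Poi(\lambda s)\ge j]\,\frac{\mathrm{d}s}{s}.
\]
The reward of a rank rule is linear in $v$, and each $v$ is a monotone limit of positive combinations of such indicators. So the rule has guarantee $a$ if and only if $f(\lambda)\ge a(1-e^{-\lambda})$ for all $\lambda>0$.

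\begin{lemma}\label{lem:rank}
Some rank rule has guarantee $\alpha^{\cmp}(\beta)$ in the Poisson model.
\end{lemma}
\begin{proof}
Consider a comparison-based rule for horizon $n$ with guarantee $a_n$, and an atomless distribution. Let $y_{ij}$ be the probability of stopping at the $i$th observation, given that it is the $j$th largest so far. The relative ranks are independent and uniform, so
\[
y_{ij}\le1-\sum_{i'<i}\sum_{j'}y_{i'j'}/i' .
\]
The first $i$ relative ranks are also independent of the order statistics of the first $i$ observations. Letting the distribution tend to a Bernoulli distribution with mean $\lambda/n$, we obtain
\[
\sum_{i,j}\frac{y_{ij}}{i}\Pr[\Bin(i,\lambda/n)\ge j]\ge a_n\bigl(1-(1-\lambda/n)^n\bigr).
\]
For each $j$, view $y_{ij}$ as a step function of $s=i/n$. Choose rules and a subsequence of horizons such that $a_n\to\alpha^{\cmp}(\beta)$ and each of these functions converges weakly in $L^2[\beta,L]$.

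The limits satisfy~\eqref{eq:feas}: keep finitely many $j'$ in the first inequality, pass to the limit, and then let their number grow. The second inequality becomes $f(\lambda)\ge\alpha^{\cmp}(\beta)(1-e^{-\lambda})$, because the binomial probabilities converge uniformly in $s$ and their sums over large $j$ are uniformly small.
\end{proof}

The secretary rule and the upper bound for known distributions~\citep{HK82,K86} show that $1/e\le\alpha^{\cmp}(\beta)\le3/4$. By Lemmas~\ref{lem:transfer} and~\ref{lem:rank}, Theorem~\ref{thm:cmp} follows from the next statement.

\begin{proposition}\label{prop:improve}
Let $R$ be a rank rule with guarantee $a\in(0,3/4]$. Then some rule has a guarantee strictly greater than $a$ in the Poisson model.
\end{proposition}

\subsection{Rules That Accept Only Records}\label{sec:records}

Suppose that $R$ almost surely accepts only records. By (P1), $S(L)\ge S(s)s/L$ for all $s$. Let $t_1=L\,S(L)\in[\beta,L)$. The rule that accepts the first record after time $t_1$ has survival function $\min\{1,t_1/s\}\ge S(s)$, with equality at $s=L$. It thus stops with the same probability as $R$, but stochastically later. Since $1-e^{-\lambda s}$ increases in $s$, we may replace $R$ by this rule. Then, as $\lambda\to0$,
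\[
f(\lambda)=\int_{t_1}^L\frac{t_1(1-e^{-\lambda s})}{s^2}\dd s=\bar a\lambda-\frac{t_1(L-t_1)}2\lambda^2+O(\lambda^3),\qquad\text{where }\bar a=t_1\ln\frac L{t_1}.
\]
Hence $\bar a\ge a$. If $\bar a=a$, comparing the quadratic terms gives $L-t_1\le\ln(L/t_1)$. But the average of $1/s$ over $[t_1,L]$ is at most its average over $[\beta,L]$, which is $\ln(1+1/\beta)<1$. So $\bar a>a$, and there is $\lambda_1>0$ such that $f(\lambda)\ge\frac{a+\bar a}2(1-e^{-\lambda})$ for $\lambda\le\lambda_1$.

Now also accept points of rank $2$ after time $L-\theta$, for small $\theta>0$. This lowers $S$ by $O(\theta)$ on an interval of length $\theta$. It therefore changes $f(\lambda)$ by at least
\[
c\,\theta\Pr[\Poi(\lambda\beta)\ge2]-C\theta^2(1-e^{-\lambda}),
\]
for constants $c,C>0$ that do not depend on $\lambda$ or $\theta$. For small $\theta$ the new rule has a guarantee above $a$: use the slack for $\lambda\le\lambda_1$, and the first term for $\lambda>\lambda_1$.

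\subsection{The Exchange Argument}\label{sec:exchange}

It remains to prove Proposition~\ref{prop:improve} when $R$ accepts a non-record with positive probability. Scale $v$ so that the benchmark is $1$. The best of all points then has expected value $\int v(u)Le^{-Lu}\dd u\le L$. Let $\bar v(u)$ be the average of $v$ over $(0,u)$. For all $u$,
\begin{equation}\label{eq:excess}
u\bigl(\bar v(u)-v(u)\bigr)\ge\int_0^\infty\bigl(v(u')-v(u)\bigr)^+e^{-u'}\dd u'\ge1-v(u).
\end{equation}
We will define three rules $R_1,R_2,R_3$ using parameters $\delta,\zeta\in(0,1)$. Let $\Delta_i$ be the reward of $R_i$ minus $a$. The constants $J,\lambda_0,c_1,c_2,C_1$ below are positive and independent of $v$, $\delta$, and $\zeta$.

\paragraph{Flat Instances.}
Rule $R_3$ accepts the first point of rank at most $J$ after time $\beta$. It stops with probability $1-(\beta/L)^J$, and only at a point that is better than the $J$th best point seen by time $\beta$. Choose $J$ and then $\lambda_0$ such that with probability at least $0.9$ it stops at a point with $u\le\lambda_0$. We distinguish three types of instances:
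\begin{itemize}
\item[(I)] $v(\lambda_0)<0.9$ and $v(\lambda_0+1)\ge\zeta v(\lambda_0)$;
\item[(II)] $v(\lambda_0)<0.9$ and $v(\lambda_0+1)<\zeta v(\lambda_0)$;
\item[(III)] $v(\lambda_0)\ge0.9$.
\end{itemize}
For type (III), $R_3$ earns at least $0.81$. Thus
\begin{equation}\label{eq:d3}
\Delta_3\ge-1\text{ always},\qquad\Delta_3\ge0.06\text{ for type (III)}.
\end{equation}

\paragraph{Steep Instances.}
Rule $R_2$ follows $R$ with one exception. If $R$ is about to accept a point whose value is less than $\zeta$ times the largest value so far, then $R_2$ rejects it and accepts the next point that is better than it. The expected value given up in this way is at most $\zeta L$.

Consider the event that $R$ stops at a non-record $(s,u)$ with $u\in[\lambda_0+1,\lambda_0+2]$, while the best point so far has a $u$-coordinate below $\lambda_0$. By (P2) this event has positive probability, and it does not depend on $v$. For type (II) it triggers the exception. In that case $R_2$ goes on to earn $(1-e^{-(L-s)u})\bar v(u)$, and $\bar v(u)\ge0.1/u$ by~\eqref{eq:excess}. Thus
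\begin{equation}\label{eq:d2}
\Delta_2\ge-\zeta L\text{ always},\qquad\Delta_2\ge c_2-\zeta L\text{ for type (II)}.
\end{equation}

\paragraph{Near Ties.}
We claim that there are $j\in\N$ and times $s_1<s_2$ such that both of the following events have positive probability:
\begin{itemize}
\item[$E_1$:] $R$ accepts a point of rank $j$ before time $s_1$;
\item[$E_2$:] $R$, while still running, rejects a point of rank $j+1$ after time $s_2$.
\end{itemize}
Since $f(\lambda)=\lambda\int y_1+O(\lambda^2)$ and $a>0$, the set $\{y_1>0\}$ has positive measure. Let $s_0$ be its essential infimum, and note that $S$ is positive on a neighborhood of $s_0$. If the claim were false, we would have $y_2=S$ almost everywhere after $s_0$. By induction the same would hold for $y_3,y_4,\dots$, and the integral in~\eqref{eq:feas} would diverge. This proves the claim.

Let $T_1$ and $T_2$ be the first times at which $E_1$ and $E_2$ occur, and let $c=\beta^{j+1}\min\{\Pr[E_1],\Pr[E_2]\}$. At either time, denote by $u<u'$ the coordinates of the $j$th and $(j+1)$st best points so far. The current point is $u$ at time $T_1$ and $u'$ at time $T_2$. Define
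\[
\varphi=\min\Bigl\{1,\frac{\delta\,v(u)}{v(u)-v(u')}\Bigr\},
\]
with $\varphi=1$ if $v(u)=v(u')$. The gambler can compute $\varphi$. Rule $R_1$ flips a fair coin, and follows $R$ except for the corresponding one of two deviations.
\begin{enumerate}
\item At time $T_1=s$, with probability $c\varphi/(\Pr[E_1]s^{j+1})$, reject the current point. Draw $t$ from the distribution of $T_2$ given $E_2$. Accept the first point better than $u'$ that arrives by time $t$. If there is none, resume $R$ at time $t$.
\item At time $T_2=t$, with probability $c\varphi/(\Pr[E_2]t^{j+1})$, accept the current point.
\end{enumerate}

Both $T_1$ and $T_2$ are determined by arrival times, ranks, and the coins of $R$. By (P2), if either of them equals $s$, then $(u,u')$ has density $s^{j+1}u^{j-1}e^{-su'}/(j-1)!$. Given $(u,u')$, the other points seen so far are $j-1$ uniform points in $(0,u)$ and a Poisson process of rate $s$ on $(u',\infty)$.

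Let $W(t,u,u')\le1$ be the expected reward of $R$ when it is resumed at time $t$ from such a configuration with $s=t$. The second deviation changes the reward by $v(u')-W(t,u,u')$. In the first deviation, no point better than $u'$ arrives in $(s,t]$ with probability $e^{-(t-s)u'}$. In that case the configuration at time $t$ has exactly the distribution that defines $W(t,u,u')$. So the first deviation changes the reward by
\[
\bigl(1-e^{-(t-s)u'}\bigr)\bar v(u')+e^{-(t-s)u'}W(t,u,u')-v(u).
\]
When we weight the two changes by their probabilities and add them, the terms involving $W$ cancel. The reward of $R_1$ exceeds that of $R$ by
\begin{equation}\label{eq:exchange}
\frac c2\,\E\iint_{u<u'}\frac{\varphi\,u^{j-1}}{(j-1)!}\Bigl[\bigl(e^{-su'}-e^{-tu'}\bigr)\bigl(\bar v(u')-v(u')\bigr)-e^{-su'}\bigl(v(u)-v(u')\bigr)\Bigr]\dd u\dd u' ,
\end{equation}
where $s\le s_1$ and $t\ge s_2$ are independent and distributed as $T_1$ given $E_1$ and $T_2$ given $E_2$.

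For the second term in the bracket we use $\varphi\cdot(v(u)-v(u'))\le\delta v(u)$ and $s\ge\beta$. Its contribution is at least $-\frac c2\delta\beta^{-j-1}$ times the expected value of the $j$th best point at time $\beta$, and hence at least $-C_1\delta$.

The first term is non-negative. For type (I), restrict it to the triangle $\lambda_0<u<u'<\lambda_0+1$. By~\eqref{eq:excess}, all factors other than $\varphi$ are bounded below by a positive constant there. We claim that the integral of $\varphi$ over the triangle is at least $\frac14\zeta\delta\ln(1/\delta)$.

If $v(\lambda_0)=0$, then $\varphi=1$ on the triangle and the claim is clear. Otherwise let $g=(v(u)-v(u'))/v(\lambda_0)\in[0,1]$, so that $\varphi\ge\zeta\delta/\max\{g,\delta\}$. For $r\le1$, split $[0,1]$ into at most $2/r$ intervals of length at most $r$. By the Cauchy--Schwarz inequality, the part of the triangle in which $v(u)/v(\lambda_0)$ and $v(u')/v(\lambda_0)$ lie in the same interval has area at least $r/4$. Hence
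\[
\iint\frac{\mathrm{d}u\dd u'}{\max\{g,\delta\}}=\int_\delta^\infty\frac{\mathrm{area}\{g\le r\}}{r^2}\dd r\ge\frac14\ln\frac1\delta ,
\]
which proves the claim. As $R$ earns at least $a$, we conclude that
\begin{equation}\label{eq:d1}
\Delta_1/\delta\ge-C_1\text{ always},\qquad\Delta_1/\delta\ge c_1\zeta\ln(1/\delta)-C_1\text{ for type (I)}.
\end{equation}

\paragraph{Combining the Rules.}
Choose $w_3$, $w_2$, $\zeta$, and $\delta$, in this order, such that
\[
0.06\,w_3\ge C_1+2,\qquad c_2w_2\ge C_1+w_3+2,\qquad\zeta Lw_2\le1,\qquad c_1\zeta\ln(1/\delta)\ge C_1+w_3+2 .
\]
By~\eqref{eq:d3}, \eqref{eq:d2}, and~\eqref{eq:d1}, we have $\Delta_1/\delta+w_2\Delta_2+w_3\Delta_3\ge1$ for each of the three types. Run $R_1$, $R_2$, and $R_3$ with probabilities proportional to $1/\delta$, $w_2$, and $w_3$. The resulting rule has guarantee $a+(1/\delta+w_2+w_3)^{-1}$. This proves Proposition~\ref{prop:improve} and Theorem~\ref{thm:cmp}.\qed

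\section{Streaming Prophet Inequalities}

The rules of Section~\ref{sec:main} discard almost all observations immediately.

\begin{theorem}\label{thm:stream}
Let $\beta\ge0$ and $\eps\in(0,1)$. For all sufficiently large $n$ there is a streaming algorithm with guarantee $\alpha(\beta)-\eps$ that stores $O((1+\beta)/\eps^3)$ observations and $O_{\beta,\eps}(\log n)$ additional bits.
\end{theorem}
\begin{proof}
Take the rule of Theorem~\ref{thm:main} with $\ell=\lceil13/\eps\rceil$. As described in Lemma~\ref{lem:blocks}, it keeps the running maximum $T$, the at most $(1+\beta)\ell^3$ numbers $Y_i$, and counters for its place in the stream. Its decisions depend on the pattern of the $Y_i$ through a table of rational numbers whose size does not depend on $n$.

It remains to bound the length of the tags, of which only two are needed at any time. Draw them from a set of size $n(n+\lfloor\beta n\rfloor)^2$. The $Y_i$ remain i.i.d.\ given $T$ and its tag. With probability at least $1-1/n$, independently of the observations, all tags are distinct, and conditioned on this the bound on $\E Y^*$ is unchanged. The additional loss is at most $1/n\le1/\ell$.
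\end{proof}

Since $\alpha(\beta)$ tends to the known-distribution constant of about $0.745$ as $\beta\to\infty$~\citep{RWW20}, streaming algorithms come arbitrarily close to that constant as well.

\section{Unknown Distribution with Prior}

Now suppose that $F$ is drawn from a prior that the gambler knows, and that the samples and values are then drawn from $F$. The rules of Theorems~\ref{thm:main} and~\ref{thm:stream} can simply ignore the prior. In the worst case nothing better is possible.

\begin{theorem}\label{thm:prior}
For all $\beta\ge0$ and $\eps>0$ there is $r\in\N$ with the following property. For all sufficiently large $n$ there is a prior over at most $r$ distributions, each with positive mean and supported on at most $r$ points, under which every rule with $\lfloor\beta n\rfloor$ samples earns at most $(\alpha(\beta)+\eps)\,\E[\max_iX_i]$.
\end{theorem}
\begin{proof}
Take $\ell>12/\eps$ and the parameters~\eqref{eq:par}. Let $\mathcal F$ be the set of uniform distributions on the urns that Proposition~\ref{prop:urn}(ii) provides for accuracy $1/\ell$. This set is finite and does not depend on $n$.

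Let $n\ge m$, and suppose that a rule has guarantee $a$ on the padded distributions $F^{[n]}$ with $F\in\mathcal F$. By Lemma~\ref{lem:random}, some rule for horizon $m$ has guarantee $a-\eta_m$ on $\mathcal F$. Therefore
\[
a\le\Lambda_\ell(\beta)+7/\ell\le\alpha(\beta)+12/\ell<\alpha(\beta)+\eps .
\]
Consider the zero-sum game in which one player chooses a rule, the other chooses $F\in\mathcal F$, and the payoff is the reward of the rule on $F^{[n]}$ minus $(\alpha(\beta)+\eps)$ times the benchmark. Only finitely many histories can occur. So the rules form a polytope, on which the payoff is affine. We have just seen that each rule has a negative payoff against some $F$. By the minimax theorem, there is a distribution over $\mathcal F$ against which no rule has a positive payoff.
\end{proof}

\section{Non-Identical Distributions in Random Order}\label{sec:ps}

Consider $n$ items with unknown distributions $F_1,\dots,F_n$. Each item has $k+1$ \emph{entries} drawn from its distribution, namely $k$ samples and one value, and all entries are independent. The gambler first sees all samples and then the values in uniformly random order, each together with the name of its item. Let $\gamma_n(k)$ be the best guarantee. A gambler can simulate an additional item that is always $0$, so $\gamma_n(k)$ is non-increasing in $n$. Let $\gamma(k)$ be its limit.

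\begin{theorem}\label{thm:ps}
Given $k\ge1$ and $\eps\in(0,1)$, one can compute in time $2^{\mathrm{poly}(k/\eps)}$ a number within $\eps$ of $\gamma(k)$, together with a rule that has guarantee $\gamma(k)-\eps$ for every $n$.
\end{theorem}

We again begin by bounding the horizon.

\begin{lemma}\label{lem:ps}
A rule $R$ for $m$ items with guarantee $a\in[0,1]$ yields, for every $n$, a rule for $n$ items with guarantee $a-(k+3)m^{-1/3}$.
\end{lemma}
\begin{proof}
Let $\delta=m^{-1/3}$, let $X^*$ be the largest value, and let $\OPT=\E X^*$. Give the items independent uniform times in $[0,1]$ that are consistent with their order of arrival. Call an item \emph{early} if its time is below $\delta$, and \emph{late} otherwise. An entry of a late item is \emph{retained} if it exceeds all entries of early items, and is replaced by $0$ otherwise. An item is \emph{active} if it has a retained entry. Let $K$ be the number of active items, and let $M$ be the largest retained value, or $0$ if there is none.

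If the items are sorted by their largest entries, the active ones are those that precede the first early one. Given all entries we thus have $\Pr[K\ge i]\le(1-\delta)^i$, and so
\begin{equation}\label{eq:K}
\E[MK^2]\le2\,\OPT/\delta^2 .
\end{equation}
Let $H$ be the number of samples that exceed $X^*$. Given all entries, $X^*$ fails to be retained with probability at most $\delta(1+H)$. Let $U$ be the quantile of $X^*$, including its tag, in its own distribution, so that $U$ is uniform. If $\pi_i$ is the probability that a fresh draw from $F_i$ exceeds $X^*$, then $U=\prod_i(1-\pi_i)$. Hence $\E[H\mid U]=k\sum_i\pi_i\le-k\ln U$. Since $X^*$ is non-decreasing in $U$, Chebyshev's association inequality gives $\E[X^*H]\le k\,\OPT$. Therefore
\begin{equation}\label{eq:M}
\E M\ge\bigl(1-(k+1)\delta\bigr)\OPT .
\end{equation}

Our rule waits until time $\delta$. It gives distinct random names in $[m]$ to the items with a retained sample, and shows their modified samples to $R$, with samples of $0$ for all other names. It then divides $[\delta,1]$ into $m$ equal slots. When an active item arrives, the rule passes its modified value to $R$, under a random unused name if it has none yet, and follows the decision of $R$. At the end of a slot without an active item, it passes $0$ under a random unused name. It gives up if it runs out of names or if a slot contains a second active item.

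Condition on the set of early items and on their entries. Let $Z$ be the list of modified entry vectors of the active items. For $K\le m$, let $\Psi(Z)$ be the expected reward of $R$ when these vectors receive distinct random names, the other names have only zero entries, and the order is random. For $K>m$ let $\Psi(Z)=0$. Let $p_K\ge1-K^2/m$ be the probability that $K$ uniform draws from $[m]$ are distinct. Given $Z$, the active items fall into distinct slots with probability $p_K$, and in that case our rule earns $\Psi(Z)$. So it earns at least $\E[p_K\Psi(Z)]$.

To bound this quantity, assign an independent uniform name in $[m]$ to each late item. Give each name the coordinatewise maximum of the modified entry vectors assigned to it, or the zero vector if there are none. For a fixed assignment this is a valid instance for $R$, and its largest value is $M$. So $R$ earns at least $a\,\E M$ on it. Given $Z$, the active items get distinct names with probability $p_K$, in which case $R$ earns $\Psi(Z)$. Otherwise it earns at most $M$. Thus
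\[
\E[p_K\Psi(Z)]\ge a\,\E M-\E[MK^2]/m .
\]
Removing the conditioning and applying~\eqref{eq:K} and~\eqref{eq:M} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
Let $m=((k+3)\ell)^3$. Consider the urn game in which each of $m$ items owns $\ell m(k+1)^2$ positions. Each entry of an item is read from a uniformly random position of that item, and is labeled with the name of the item. The $mk$ samples come first, followed by the $m$ values in random order. Let $\Lambda$ be the value of~\eqref{eq:lp} for this game.

Every urn defines an instance with $m$ items, and a position is repeated with probability at most $1/(2\ell)$. The proof of~\eqref{eq:short}, with the positions of item $i$ filled by draws from $F_i$, therefore gives $\gamma_m(k)\le\Lambda$ and a rule for $m$ items with guarantee $\Lambda-3/\ell$. Lemma~\ref{lem:ps} turns this into a rule with guarantee $\Lambda-4/\ell$ for every $n$. Hence $\Lambda-4/\ell\le\gamma(k)\le\Lambda$. The program has size $2^{\mathrm{poly}(k\ell)}$, and it remains to set $\ell=\lceil4/\eps\rceil$.
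\end{proof}

\end{document}
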